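\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Gl}{\operatorname{GL}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

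\title[Optimal constants in the space of matrices]{Optimal Constants for Lipschitz Normal Embeddings in the Space of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerner, Pedersen and Ruas showed that the inner distance is at most $2\sqrt2$ times the outer distance on the connected components of the rank strata of rectangular, symmetric and skew-symmetric matrices, and on the closures of these strata. We find the optimal constant for each of these sets, in every size and rank, over $\R$ and over $\C$. Unless the closure of the set is convex, it equals $\sqrt2\sin\frac{\pi}{2\sqrt2}=1.267\ldots$, with one exception: for real symmetric matrices of bounded rank it equals $\sqrt2$. We also find the optimal constants for Hermitian matrices and for all Schatten norms. In the trace norm the inner and outer distances coincide.
\end{abstract}
\maketitle

\section{Introduction}

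A subset $Y$ of a finite-dimensional normed space carries two distances. The \emph{outer distance} is $d_{out}(x,y)=\norm{x-y}$, and the \emph{inner distance} $d^Y_{in}(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$ in $Y$. The set is \emph{Lipschitz normally embedded} when the number
\begin{align}\label{defL}
L(Y):=\sup_{x,y\in Y,\ x\ne y}\frac{d^Y_{in}(x,y)}{d_{out}(x,y)}
\end{align}
is finite. This number is the optimal bilipschitz constant of $Y$, also known as its distortion. The notion entered singularity theory with the work of Birbrair and Mostowski \cite{BM}, and the later developments are surveyed by Fantini and Pichon \cite{FP}.

For matrices the subject began with a question of Shachar (\url{http://mathoverflow.net/questions/222162}), who asked whether $L(\Gl_n^+(\R))$ is finite. Katz, Katz, Kerner and Liokumovich \cite{KKKL} proved that it is. Now let $X$ be the space of rectangular, symmetric or skew-symmetric matrices over $\K=\R$ or $\C$, with the Euclidean norm, and let $X_r$ be the set of its elements of rank $r$. Building on \cite{PR}, Kerner, Pedersen and Ruas \cite[Theorems 4.1 and 4.3]{KPR} proved that $L\le2\sqrt2$ for $\overline{X_r}$ and for every connected component of $X_r$. For the closures in the rectangular case they lowered the bound to $\sqrt2$, and suggested that it could be lowered further \cite[Remark 4.2]{KPR}. We know of no better bounds in general size and rank. Recently Fernandes and Sampaio \cite{FS} studied algebraic sets of small distortion. By computing distances in the link of a particular cone, they showed that its distortion is
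\begin{align*}
\kappa_2=\sqrt2\,\sin\frac{\pi}{2\sqrt2}=1.2671\ldots
\end{align*}

In this article we compute $L$ for all the sets in the two theorems of Kerner, Pedersen and Ruas. If $r$ is neither zero nor maximal, then $L(\overline{X_r})=\kappa_2$, except for real symmetric matrices, where $L(\overline{X_r})=\sqrt2$. A connected component of $X_r$ has $L=1$ if its closure is convex, and $L=\kappa_2$ otherwise. In particular the best constant in Shachar's question is $\kappa_2$ for every $n\ge2$. The proof includes Hermitian matrices, and it gives the optimal constants in every Schatten $p$-norm. There $\sqrt2$ is replaced by $2^{1-1/p}$, and $\kappa_2$ by a number $\kappa_p$ which is defined by one integral. Its values for the trace norm and the operator norm are
\begin{align*}
\kappa_1=1,\qquad \kappa_\infty=1+\cos1=1.5403\ldots
\end{align*}

The main difficulty is the upper bound in higher rank. To join $A$ to $B$ we pass to matrices of size $2r$ and change coordinates so that $B-A$ becomes the identity. The pair then splits into $2\times2$ blocks, and in each block we follow a shortest path on a quadratic cone. The change of coordinates is far from an isometry. Nevertheless it costs nothing, because a symmetry of these paths makes their matrix-valued energy a scalar on each block.

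Section \ref{prelim} contains three general facts on inner metrics, the definition of $\kappa_p$ and the solution of the problem on the quadratic cone. Section \ref{geom} treats the local structure of the strata and the normal form of a pair of matrices. The main results, Theorems \ref{closures} and \ref{components}, are proved in Section \ref{main}. Section \ref{uinorms} gives the best bound valid for all unitarily invariant norms.

\section{Preliminaries on inner metrics}\label{prelim}

All paths are taken with a Lipschitz parametrization. A dot denotes the derivative along a path, and statements about derivatives are meant almost everywhere. Part (b) of the first lemma is the device used for $\Gl_n^+(\R)$ in \cite{KKKL}.

\begin{Lemma}\label{general}
Let $E$ be a finite-dimensional normed space.
\begin{enumerate}[(a)]
\item For $Y\subset E$ we have $L(\overline Y)\le L(Y)$.
\item If $F\subset E$ is closed and $\partial F\subset Z\subset F$, where $Z$ has more than one point, then $L(F)\le L(Z)$.
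\item If $\Gamma\subset E$ is open and convex, then $d_{in}^{E\setminus\Gamma}(x,y)=d_{in}^{\partial\Gamma}(x,y)$ for $x,y\in\partial\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Approximate two points of $\overline Y$ by points of $Y$, join these by almost shortest paths of constant speed, and apply the Arzel\`a--Ascoli theorem.

(b) Let $x,y\in F$. If the segment $[x,y]$ misses $\partial F$, it lies in $F$. Otherwise replace the part between its first and last points on $\partial F$ by an almost shortest path in $Z$.

(c) Let $\gamma$ join $x$ to $y$ in $E\setminus\Gamma$. Adding $\epsilon$ times a Euclidean norm to the norm of $E$ gives a strictly convex norm. Let $\gamma_\epsilon$ be a shortest path from $x$ to $y$ in the closed set $E\setminus\Gamma$ for this norm, parametrized by arc length. On a maximal open interval spent outside $\overline\Gamma$ it would be locally affine, hence a segment with both ends in $\overline\Gamma$. This contradicts convexity. So $\gamma_\epsilon$ lies in $\partial\Gamma$, and $d_{in}^{\partial\Gamma}(x,y)\le\length(\gamma)+O(\epsilon)$. The opposite inequality is clear.
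\end{proof}

\subsection{The constants $\kappa_p$}
Fix $1\le p\le\infty$, let $1/p+1/q=1$, and put $\nu=\nu_p=2^{1-1/p}$. For real $a,b$ define
\begin{align*}
\phi(a,b)=2^{-1/p}\norm{(a+b,a-b)}_{\ell^p},\qquad N(a,b)=\phi\big(\sqrt{a^2+b^2},a\big).
\end{align*}
The function $\phi$ is a norm which is even in each variable. Hence it is non-decreasing in $|a|$ and in $|b|$. Note that $\phi(1,0)=1$ and $\phi(1,1)=\nu$.

Let $\mathcal Q$ be the set of $(u,v)\in[0,\infty)^2$ with $\norm{(u,v)}_{\ell^q}\le\nu$, and put
\begin{align*}
\eta(\xi)=\Big(\max_{(u,v)\in\mathcal Q}(u-\xi)(v+\xi)\Big)^{1/2},\qquad|\xi|\le\nu.
\end{align*}
This function is even and continuous. It is positive on $(-\nu,\nu)$ and vanishes at $\pm\nu$.

\begin{Lemma}\label{dual}
The set $\mathcal B=\{(\xi,y)\mid|\xi|\le\nu,\ |y|\le\eta(\xi)\}$ is convex, and
\begin{align}\label{support}
N(a,b)=\max_{(\xi,y)\in\mathcal B}(\xi a+yb).
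\end{align}
Moreover $\xi^2+\eta(\xi)^2$ is non-decreasing on $[0,\nu]$.
\end{Lemma}

\begin{proof}
The set $\mathcal B$ is the union over $(u,v)\in\mathcal Q$ of the Euclidean discs $|(\xi-\frac{u-v}2,y)|\le\frac{u+v}2$. This condition is convex in $(\xi,y,u,v)$, so $\mathcal B$ is a projection of a convex set. Put $c=\sqrt{a^2+b^2}$. The maximum of $\xi a+yb$ on one disc is $\frac12\big(u(c+a)+v(c-a)\big)$, and the duality of $\ell^p$ and $\ell^q$ gives \eqref{support}. Finally $\xi^2+\eta(\xi)^2=\max_{\mathcal Q}\big(uv+\xi(u-v)\big)$ is even and convex.
\end{proof}

In particular $\eta(\xi)\le\sqrt{\nu^2-\xi^2}$, so that $\int_0^\nu d\xi/\eta(\xi)\ge\pi/2$.

\begin{Definition}\label{kappa}
The constant $\kappa_p$ is the number in $(0,\nu_p]$ for which
\begin{align*}
\int_0^{\kappa_p}\frac{d\xi}{\eta(\xi)}=\frac\pi2.
\end{align*}
\end{Definition}

\begin{Example}\label{values}
For $p=1$ we get $\eta^2=1-\xi^2$ and $\kappa_1=1$. For $p=2$ we get $\eta^2=1-\xi^2/2$ and $\kappa_2=\sqrt2\sin\frac\pi{2\sqrt2}$. For $p=\infty$ we get $\eta=1$ on $[0,1]$ and $\eta^2=1-(\xi-1)^2$ on $[1,2]$. Thus $1+\arcsin(\kappa_\infty-1)=\pi/2$ and $\kappa_\infty=1+\cos1$.
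\end{Example}

Let $\delta\colon[-\frac\pi2,\frac\pi2]\to[-\kappa_p,\kappa_p]$ be the inverse of $s\mapsto\int_0^sd\xi/\eta(\xi)$. It is an odd increasing $C^1$ function with $\delta'=\eta\circ\delta$.

\subsection{Paths on the model cone}
Give $\C\times\R$ the norm $\phi(|z|,w)$. A path $(\rho e^{i\theta},\rho)$ on the cone $w=|z|$ has speed $N(\dot\rho,\rho\dot\theta)$. The next two lemmas bound lengths on this cone from below and from above. For $p=2$ they amount to unrolling a circular cone, and we claim no novelty for that case; compare \cite{FS}.

\begin{Lemma}\label{lower}
Let $\rho>0$ be Lipschitz on $[0,1]$ with $\rho(0)=\rho(1)=1$, and let $\tau\ge0$ be integrable with $\int_0^1\tau\ge\pi$. Then $\int_0^1N(\dot\rho,\rho\tau)\,dt\ge2\kappa_p$.
\end{Lemma}

\begin{proof}
Since $N(a,b)$ is non-decreasing in $|b|$, we may assume $\int\tau=\pi$. Put $\theta(t)=-\frac\pi2+\int_0^t\tau$. By \eqref{support},
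\begin{align*}
\tfrac d{dt}\big(\rho\,\delta(\theta)\big)=\delta(\theta)\dot\rho+\eta(\delta(\theta))\rho\tau\le N(\dot\rho,\rho\tau),
\end{align*}
and the left side has integral $2\kappa_p$.
\end{proof}

\begin{Lemma}\label{upper}
For every $k\ge0$ there is a path $z_k\colon[-1,1]\to\C$ such that
\begin{align*}
z_k(\pm1)=\pm1+ik,\qquad z_k(-t)=-\overline{z_k(t)},\qquad\phi\big(|\dot z_k|,\tfrac d{dt}|z_k|\big)\le\kappa_p.
\end{align*}
\end{Lemma}

\begin{proof}
We first show that
\begin{align}\label{sine}
\delta(\alpha)\le\kappa_p\sin\alpha,\qquad0<\alpha\le\pi/2.
\end{align}
Let $0<\theta<\pi/2$ and $R^2=\delta(\theta)^2+\delta'(\theta)^2$. Lemma \ref{dual} gives $\eta(\xi)\le\sqrt{R^2-\xi^2}$ on $[0,\delta(\theta)]$. Hence $\theta\ge\arcsin(\delta(\theta)/R)$, that is, $\delta'(\theta)\sin\theta\ge\delta(\theta)\cos\theta$. So $\delta(\theta)/\sin\theta$ is non-decreasing, which proves \eqref{sine}.

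Now choose $\alpha\in(0,\pi/2]$ with $\cot\alpha=k$. If $\delta(\alpha)=\nu$, then $k=0$ and $\kappa_p=\nu$, and $z_0(t)=t$ will do. Otherwise put
\begin{align*}
z(\theta)=\rho(\theta)(\sin\theta+i\cos\theta),\qquad\rho(\theta)=\frac{\eta(\delta(\alpha))}{\eta(\delta(\theta))\sin\alpha},\qquad|\theta|\le\alpha.
\end{align*}
This path has the required end points and symmetry. It is Lipschitz because $\eta$ is concave. The vector $(\rho',\rho)=\rho\cdot(-\eta'(\delta),1)$ is an outer normal to $\mathcal B$ at $(\delta,\eta(\delta))$. Therefore \eqref{support} gives $N(\rho',\rho)=\delta\rho'+\delta'\rho$, and
\begin{align*}
\int_{-\alpha}^\alpha N(\rho',\rho)\,d\theta=\frac{2\delta(\alpha)}{\sin\alpha}\le2\kappa_p.
\end{align*}
Reparametrize the path on $[-1,1]$ so that its speed on the cone is constant.
\end{proof}

\section{Geometry of the rank strata}\label{geom}

From now on $X$ is either $Mat_{m\times n}(\K)$ with $m\le n$, or a \emph{structured} space
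\begin{align*}
\{A\in Mat_{n\times n}(\K)\mid A^\dagger=eA\}.
\end{align*}
Here either $\dagger$ is the transposition and $e=\pm1$, or $\K=\C$, $\dagger$ is the conjugate transposition $*$ and $e=1$. We call the spaces of real symmetric and of Hermitian matrices \emph{self-adjoint}. Put $h=2$ for skew-symmetric matrices and $h=1$ otherwise. The ranks occurring in $X$ are $0,h,2h,\dots,r_{max}$, and $r$ always denotes one of them. For $\K=\R$, unitary means orthogonal.

We write $|A|=(A^*A)^{1/2}$. The Schatten norm $\norm A_p$ is the $\ell^p$-norm of the singular values, and $L_p$ is the constant \eqref{defL} for this norm. The Euclidean norm is $\norm\cdot_2$. Multiplication by a contraction does not increase $\norm\cdot_p$, and hence neither does passing to a submatrix.

\subsection{Normal forms and connected components}\label{forms}
Unitary matrices act isometrically on $X$, by $A\mapsto QAQ'$ in the rectangular case and by $A\mapsto QAQ^\dagger$ in the structured case. This action brings any matrix to the direct sum of a zero block and of blocks $[\sigma]$, or blocks $\bigl[\begin{smallmatrix}0&\sigma\\-\sigma&0\end{smallmatrix}\bigr]$ if $h=2$. The numbers $\sigma$ are real, and can be taken positive unless $X$ is self-adjoint (see \cite[Chapters 2 and 4]{HJ}). In particular:
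\begin{itemize}
\item[(U)] Two unitary matrices in a structured space are unitarily congruent, provided that they have the same signature if the space is self-adjoint.
\end{itemize}
The normal forms also give the connected components $\cU$ of $X_r$, as in \cite[Section 3.2]{KPR}.
\begin{itemize}
\item If $X$ is self-adjoint, $\cU$ is given by a signature $(r_+,r_-)$. Its closure consists of the matrices with at most $r_+$ positive and at most $r_-$ negative eigenvalues.
\item If $r=n$ and $X$ consists of the real square or the real skew-symmetric matrices, $\cU$ is given by the sign of $\det$ or of $\Pf$. Its closure is given by the corresponding weak inequality.
\item In all other cases $\cU=X_r$.
\end{itemize}

\subsection{The local structure of $\overline\cU$}\label{local}
We need a quantitative form of the local product structure of \cite[Lemmas 3.2 and 3.3]{KPR}. Let $C\in\overline\cU$ have rank $s$. After a unitary transformation $C=C_0\oplus0$ with $C_0$ invertible. Let $X'$ be the space of lower right blocks, which is of the same type as $X$. For $A\in X$ near $C$ write
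\begin{align*}
A=\begin{bmatrix}C_0+a&b\\c&d\end{bmatrix},\qquad\Psi(A)=d-c(C_0+a)^{-1}b,\qquad\Phi(A)=\begin{bmatrix}a&b\\c&\Psi(A)\end{bmatrix}.
\end{align*}
Then $\Psi(A)\in X'$, and $\Phi\colon(X,C)\to(X,0)$ is a local diffeomorphism whose differential at $C$ is the identity. Block elimination takes $A$ to $(C_0+a)\oplus\Psi(A)$ without changing the rank, signature, determinant or Pfaffian. By the list above there is therefore a single component $\cU'$ of $X'_{r-s}$ such that, near $C$,
\begin{align*}
A\in\cU\iff\Psi(A)\in\cU',\qquad A\in\overline\cU\iff\Psi(A)\in\overline{\cU'}.
\end{align*}

\begin{Lemma}\label{slice}
If $s<r$, then $L_p(\overline{\cU'})\le L_p(\overline\cU)$.
\end{Lemma}

\begin{proof}
Let $A'\ne B'$ lie in $\overline{\cU'}$, let $\lambda>L_p(\overline\cU)$, and let $t>0$ be small. Join $C_0\oplus tA'$ to $C_0\oplus tB'$ in $\overline\cU$ by a path $\gamma$ of length at most $\lambda t\norm{A'-B'}_p$. It stays within $O(t)$ of $C$, where the differential of $\Psi$ has norm at most $1+O(t)$. So $t^{-1}\Psi(\gamma)$ joins $A'$ to $B'$ in $\overline{\cU'}$ and has length at most $(1+O(t))\lambda\norm{A'-B'}_p$.
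\end{proof}

\begin{Proposition}\label{push}
Let $r>0$. For any norm on $X$ and any $A,B\in\cU$ we have $d_{in}^{\cU}(A,B)=d_{in}^{\overline\cU}(A,B)$. Consequently $L(\cU)=L(\overline\cU)$.
\end{Proposition}

\begin{proof}
Fix $\epsilon>0$. We claim that each $C\in\overline\cU$ has an open neighbourhood $O_C$ such that
\begin{align}\label{near}
d_{in}^\cU(P,Q)\le(1+\epsilon)^2\big(\norm{P-C}+\norm{Q-C}\big),\qquad P,Q\in O_C\cap\cU.
\end{align}
Let $O_C$ be the preimage under $\Phi$ of a ball about $0$, so small that $\Phi$ and its inverse are $(1+\epsilon)$-Lipschitz. In this ball $\cU$ corresponds to the set $\mathcal C$ of matrices with lower right block in $\cU'$. This is a connected manifold, invariant under positive scaling. Choose a path $\beta$ in $\mathcal C$ from $\Phi(P)$ to $\Phi(Q)$. Go radially from $\Phi(P)$ to $t\Phi(P)$, follow $t\beta$, and go radially to $\Phi(Q)$. For small $t>0$ this path stays in the ball, and its length tends to $\norm{\Phi(P)}+\norm{\Phi(Q)}$ as $t\to0$. This proves \eqref{near}.

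Let $\gamma\colon[0,1]\to\overline\cU$ join $A$ to $B$. By Cousin's lemma there are a partition $0=t_0<\dots<t_l=1$ and points $s_j\in[t_{j-1},t_j]$ with $\gamma([t_{j-1},t_j])\subset O_{\gamma(s_j)}$. Take $P_j\in\cU$ close to $\gamma(t_j)$, with $P_0=A$ and $P_l=B$. Apply \eqref{near} to $P_{j-1},P_j$ and $C=\gamma(s_j)$, sum over $j$, and let $P_j\to\gamma(t_j)$. We obtain $d_{in}^\cU(A,B)\le(1+\epsilon)^2\length(\gamma)$. This gives the first statement, and Lemma \ref{general}(a) then gives the second.
\end{proof}

\subsection{A normal form for pairs}
For $z=x+iy\in\C$ put
\begin{align*}
\mu(z)=\frac12\begin{bmatrix}x+|z|&-y\\y&x-|z|\end{bmatrix}.
\end{align*}
This matrix has rank one when $z\ne0$. The first half of the next proof is the classical splitting of an involution into $2\times2$ blocks, a form of the two subspaces theorem \cite{Hal}. We also need the splitting to respect the structure of $X$.

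\begin{Lemma}\label{pair}
Let $X$ consist of $2r\times2r$ matrices, and let $A,B\in X_r$ be such that $D=B-A$ is invertible. Write $D=W\Delta^2$, where $W$ is unitary and $\Delta=|D|^{1/2}$. There are a unitary matrix $V$ and numbers $k_1,\dots,k_r\ge0$ with the following properties. Put $\Lambda=\{k_1,\dots,k_r\}$, and for $z=(z_k)_{k\in\Lambda}\in\C^\Lambda$ put
\begin{align*}
M(z)=V\big(\mu(z_{k_1})\oplus\dots\oplus\mu(z_{k_r})\big)V^*,\qquad F(z)=W\Delta M(z)\Delta.
\end{align*}
\begin{enumerate}[(a)]
\item $A=F\big((-1+ik)_k\big)$ and $B=F\big((1+ik)_k\big)$.
\item $F(z)\in\overline{X_r}$ whenever $0\notin\Lambda$ or $z_0\in\R$.
\item If $A$ and $B$ lie in one component $\cU$ of $X_r$, then $F(z)\in\overline\cU$ for all $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Define $\Theta$ by $A+B=W\Delta\Theta\Delta$. Then
\begin{align}\label{AB}
A=\tfrac12W\Delta(\Theta-I)\Delta,\qquad B=\tfrac12W\Delta(\Theta+I)\Delta.
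\end{align}
Both $\Theta-I$ and $\Theta+I$ have $r$-dimensional kernels, so $\Theta^2=I$. Write $\Theta=H+K$ with $H^*=H$ and $K^*=-K$. The Hermitian and anti-Hermitian parts of the equation $\Theta^2=I$ are
\begin{align*}
H^2=I+K^*K,\qquad HK=-KH.
\end{align*}
So the eigenvalues of $H$ have the form $\pm\sqrt{1+k^2}$ with $k\ge0$. Denote the eigenspaces by $E^k_\pm$, and put $E^k=E^k_+\oplus E^k_-$ and $E_\pm=\bigoplus_kE^k_\pm$. On $\ker(\Theta\mp I)$ we have $f^*Hf=\pm f^*f$, hence $\dim E_+=\dim E_-=r$.

For $k>0$ the operator $J=K/k$ on $E^k$ is unitary, interchanges $E^k_+$ and $E^k_-$, and satisfies $J^2=-I$. It follows that $\dim E^0_+=\dim E^0_-$. On $E^0$ we have $K=0$. There we choose a unitary map $J\colon E^0_+\to E^0_-$, to be specified in (c), and extend it to $E^0$ by $J^2=-I$. Take an orthonormal basis $f_1,\dots,f_r$ of $E_+$ with $f_j\in E_+^{k_j}$, and let $V$ have the columns $f_1,Jf_1,\dots,f_r,Jf_r$. On the span of $f_j,Jf_j$ the operator $\frac12(\Theta\pm I)$ has the matrix $\mu(\pm1+ik_j)$. This proves (a).

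(b) Always $\rank F(z)\le r$, which settles (b) and (c) for rectangular matrices. Let $X$ be structured. From $D^\dagger=eD$ we get $(D^*D)^\dagger=DD^*$. Hence $\Delta^\dagger=W\Delta W^{-1}$ and $W^\dagger=eW$. Put $\omega(f,g)=f^\dagger Wg$, and call a matrix $T$ \emph{$\omega$-symmetric} if $T^\dagger W=WT$. This is equivalent to $WT\in X$. Since $\Delta$ is $\omega$-symmetric and invertible, it is also equivalent to $W\Delta T\Delta\in X$.

The $\omega$-symmetric matrices form a real vector space. With $T$ it contains every real polynomial in $T$, and it contains $T^*$ because $W$ is unitary. It contains $\Theta$, and so it contains $H$ and $K$. Let $J_k$ be equal to $J$ on $E^k$ and to zero on $(E^k)^\perp$, and let $\Pi^k_\pm$ be the orthogonal projection onto $E^k_\pm$. With $z_k=x_k+iy_k$ we have
\begin{align*}
2M(z)=\sum_{k\in\Lambda}\big((x_k+|z_k|)\Pi^k_++(x_k-|z_k|)\Pi^k_-+y_kJ_k\big).
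\end{align*}
Each $\Pi^k_\pm$ is a real polynomial in $H$, and for $k>0$ the operator $J_k$ is a real polynomial in $K$. This proves (b).

(c) The spaces $E^k_\pm$ are mutually $\omega$-orthogonal, since $H$ is $\omega$-symmetric. In an orthonormal basis adapted to them, the matrix of $\omega$ is therefore unitary and block diagonal. So $\omega|_{E^0_+}$ and $-\omega|_{E^0_-}$ are given by unitary matrices of the same size and type.

If $X$ is self-adjoint, these two forms have the same signature. Indeed, by \eqref{AB} the matrix $B$ is congruent to the form $\omega(f,(\Theta+I)g)$. On $E_+$ this form equals $\omega(f,(H+I)g)$, a positive multiple of $\omega$ on each $E^k_+$. This restriction is non-degenerate and $\dim E_+=\rank B$, so $\omega|_{E_+}$ has the signature of $B$. In the same way $-\omega|_{E_-}$ has the signature of $A$, which is the same. For $k>0$ and $f,g\in E^k_+$ we have $\omega(Jf,Jg)=\omega(f,J^2g)=-\omega(f,g)$. Thus the summands with $k>0$ contribute equally to the two signatures, and so do those with $k=0$.

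By (U) we can now choose $J\colon E^0_+\to E^0_-$ so that $\omega(Jf,Jg)=-\omega(f,g)$. This identity extends to all $f,g\in E^0$, because $J^2=-I$ and the spaces $E^0_\pm$ are $\omega$-orthogonal. Replacing $g$ by $Jg$ shows that $J_0$ is $\omega$-symmetric. Hence $F(z)\in X$ for all $z$. The connected set $F\big((\C\setminus\{0\})^\Lambda\big)$ lies in $X_r$ and contains $A$, so it lies in $\cU$. Continuity gives (c).
\end{proof}

To control the factors $\Delta$ we use the following inequality, a case of \cite[Theorem 3]{Aud}.

\begin{Lemma}\label{ALT}
Let $\Delta$ be positive semidefinite, $T$ a matrix of the same size, and $1\le p<\infty$. Then
\begin{align*}
\norm{\Delta T\Delta}_p^p\le\tfrac12\trace\big(\Delta^{2p}(|T|^p+|T^*|^p)\big).
\end{align*}
\end{Lemma}

\begin{proof}
Write $T=|T^*|^{1/2}Q|T|^{1/2}$ with $Q$ unitary. H\"older's inequality gives
\begin{align*}
\norm{\Delta T\Delta}_p^p\le\big(\trace(\Delta|T^*|\Delta)^p\cdot\trace(\Delta|T|\Delta)^p\big)^{1/2}.
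\end{align*}
The Lieb--Thirring inequality states that $\trace(\Delta P\Delta)^p\le\trace(\Delta^{2p}P^p)$ for $P\ge0$ (see \cite[Theorem 1]{Aud}). Apply it to both factors, and bound the geometric mean by the arithmetic mean.
\end{proof}

\section{Optimal constants for the strata and their closures}\label{main}

\subsection{The optimal constant for the closures $\overline{X_r}$}

\begin{Theorem}\label{closures}
Let $X$ be the space of rectangular, symmetric or skew-symmetric matrices over $\R$ or $\C$, or the space of Hermitian matrices. Let $1\le p\le\infty$ and $0<r<r_{max}$. Then $L_p(\overline\cU)=\kappa_p$ for every connected component $\cU$ of $X_r$, and
\begin{align*}
L_p(\overline{X_r})=\begin{cases}2^{1-1/p}&\text{for real symmetric and Hermitian matrices,}\\ \kappa_p&\text{in all other cases.}\end{cases}
\end{align*}
\end{Theorem}

\begin{proof}
If $X$ is not self-adjoint, then $X_r$ is connected. So it is enough to prove that $L_p(Y)=\lambda$ in two situations:
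\begin{enumerate}[(I)]
\item $Y=\overline\cU$ and $\lambda=\kappa_p$;
\item $X$ is self-adjoint, $Y=\overline{X_r}$ and $\lambda=\nu_p$.
\end{enumerate}

{\bf Step 1.} (The upper bound for the pairs of Lemma \ref{pair}.)
Let the matrices have size $2r\times2r$, and let $A,B\in Y$ have rank $r$ and invertible difference $D=B-A$. For $k\in\Lambda$ let $z_k(t)$ be the path of Lemma \ref{upper}, except that in situation (II) we take $z_0(t)=t$. Since $\kappa_p\le\nu_p=\phi(1,1)$, all these paths satisfy the conclusions of Lemma \ref{upper} with $\lambda$ in place of $\kappa_p$. Write $M(t)=M(z(t))$. By Lemma \ref{pair},
\begin{align*}
\gamma(t)=W\Delta M(t)\Delta,\qquad-1\le t\le1,
\end{align*}
is a path in $Y$ from $A$ to $B$.

Consider one block of $V^*\dot MV$. With $z_k=x+iy$ and $\rho=|z_k|$ it is
\begin{align*}
T(t)=\frac12\begin{bmatrix}\dot x+\dot\rho&-\dot y\\\dot y&\dot x-\dot\rho\end{bmatrix}.
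\end{align*}
Its singular values are $\frac12(|\dot z_k|\pm|\dot\rho|)$. Hence
\begin{align}\label{speed}
\norm{T(t)}_p=\tfrac12\,2^{1/p}\phi(|\dot z_k|,\dot\rho)\le2^{1/p}\lambda/2.
\end{align}
For $p=\infty$ this gives $\norm{\dot\gamma}_\infty\le\frac\lambda2\norm D_\infty$, and so $\length(\gamma)\le\lambda\norm D_\infty$.

Let $p<\infty$. By the symmetry of $z_k$, the function $\dot x$ is even, while $\dot y$ and $\dot\rho$ are odd. This says that $T(-t)$ is the adjugate matrix $\adj T(t)$. For real $2\times2$ matrices $\adj T=R^*T^*R$, where $R$ is the rotation by $\pi/2$. It follows that $|\adj T|^p=\adj(|T^*|^p)$. Since $P+\adj P=(\trace P)I$, we get
\begin{align*}
|T(-t)|^p+|T(t)^*|^p=\norm{T(t)}_p^p\,I\le2(\lambda/2)^pI.
\end{align*}
Integrating and collecting the blocks gives the matrix inequality
\begin{align*}
\int_{-1}^1\tfrac12\big(|\dot M|^p+|\dot M^*|^p\big)\,dt\le2(\lambda/2)^pI.
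\end{align*}
Now Lemma \ref{ALT} yields
\begin{align*}
\int_{-1}^1\norm{\dot\gamma}_p^p\,dt\le2(\lambda/2)^p\trace\Delta^{2p}=2(\lambda/2)^p\norm D_p^p.
\end{align*}
By H\"older's inequality, $\length(\gamma)\le\lambda\norm D_p$.

{\bf Step 2.} (The upper bound for all pairs.)
Let the size be arbitrary and let $A,B\in Y$. By the normal forms we can write $A=G_1A_0G_1'$ and $B=G_2B_0G_2'$, where $A_0,B_0$ are invertible $r\times r$ matrices of the type of $X$, and $G_j'=G_j^\dagger$ if $X$ is structured. The outer factors need not have full rank. If $X$ is self-adjoint and we are in situation (I), we take $A_0$ and $B_0$ with the signature of $\cU$. For $\epsilon\ge0$ put
\begin{align*}
G&=\begin{bmatrix}G_1&G_2\end{bmatrix},&R_\epsilon&=(G^*G+\epsilon I)^{1/2},&A_\epsilon&=R_\epsilon(A_0\oplus0)R'_\epsilon,\\
G'&=\begin{bmatrix}G_1'\\G_2'\end{bmatrix},&R'_\epsilon&=(G'G'^*+\epsilon I)^{1/2},&B_\epsilon&=R_\epsilon(0\oplus B_0)R'_\epsilon.
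\end{align*}
In the structured case $R'_\epsilon=R_\epsilon^\dagger$. For $\epsilon>0$, Step 1 applies to the $2r\times2r$ matrices $A_\epsilon,B_\epsilon$ and gives a path $\gamma_\epsilon$. Then
\begin{align*}
(GR_\epsilon^{-1})\,\gamma_\epsilon\,\big((R'_\epsilon)^{-1}G'\big)
\end{align*}
is a path in $X$ from $A$ to $B$. It lies in $Y$, since this operation increases neither the rank nor, in the self-adjoint case, the numbers of positive and of negative eigenvalues. Both outer factors are contractions, so $d^Y_{in}(A,B)\le\lambda\norm{A_\epsilon-B_\epsilon}_p$.

As $\epsilon\to0$, the difference $A_\epsilon-B_\epsilon$ tends to $R_0(A_0\oplus(-B_0))R_0'$. Since $R_0^2=G^*G$ and $(R_0')^2=G'G'^*$, this limit has the same non-zero singular values as $G(A_0\oplus(-B_0))G'=A-B$. Hence $L_p(Y)\le\lambda$.

{\bf Step 3.} (Sharpness in situation (I).)
By Lemma \ref{slice}, applied at a point of rank $r-h$, we may assume $r=h$. The matrices then have at least $2h$ rows and columns, because $r<r_{max}$. Choose $S=[\pm1]$, or $S=\bigl[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr]$ if $h=2$, so that
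\begin{align*}
A=S\oplus0_h\oplus0,\qquad B=0_h\oplus S\oplus0
\end{align*}
lie in $\cU$. Their outer distance is $(2h)^{1/p}$. Take any path from $A$ to $B$ in $\overline\cU$, parametrized by $[0,1]$, and let $\gamma$ be its upper left $2h\times2h$ block. We show that $\length(\gamma)\ge\kappa_p(2h)^{1/p}$.

If $\gamma$ passes through $0$, its length is at least $2h^{1/p}=\nu_p(2h)^{1/p}$, which is enough. Otherwise $\gamma=\rho V$, where $\rho=\norm\gamma_\infty>0$ and $V$ is a path of partial isometries of rank $h$. For $h=2$ this holds because the two non-zero singular values of a skew-symmetric matrix of rank two are equal. Put
\begin{align*}
P_1=VV^*,\qquad P_2=V^*V,\qquad\tau=\tfrac1{2h}\big(\norm{\dot P_1}_1+\norm{\dot P_2}_1\big).
\end{align*}
At a given time choose orthonormal bases of the source and of the target in which $V=I_h\oplus0_h$. Differentiating $VV^*V=V$ gives
\begin{align*}
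\dot V=\begin{bmatrix}\Omega&Z_2\\Z_1&0\end{bmatrix},\qquad\Omega^*=-\Omega.
\end{align*}
By changing the bases of $\ker V$ and $\ker V^*$ we make $Z_1$ and $Z_2$ positive semidefinite. Then $\norm{\dot P_j}_1=2\trace Z_j$. Take the Hermitian part of $\dot\gamma=\dot\rho V+\rho\dot V$, and average it over the conjugations by $Q\oplus Q$ with $Q\in U(h)$. Neither operation increases the norm, and the result is $\bigl[\begin{smallmatrix}\dot\rho&\rho\tau/2\\\rho\tau/2&0\end{smallmatrix}\bigr]\otimes I_h$. Its eigenvalues are $\frac12\big(\dot\rho\pm\sqrt{\dot\rho^2+\rho^2\tau^2}\big)$, each $h$ times. Therefore
\begin{align*}
\norm{\dot\gamma}_p\ge\tfrac12(2h)^{1/p}N(\dot\rho,\rho\tau).
\end{align*}

By Lemma \ref{lower} it remains to show that $\int\norm{\dot P_j}_1\ge h\pi$ for $j=1,2$. Since $P_j(1)=I-P_j(0)$, the unitary matrices $U(t)=(2P_j(0)-I)(2P_j(t)-I)$ run from $I$ to $-I$. Let $f$ be a Laurent polynomial with $|f'|\le1$ on the unit circle. Then
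\begin{align*}
2h\,|f(-1)-f(1)|=\Big|\int_0^1\trace\big(f'(U)\dot U\big)\,dt\Big|\le2\int_0^1\norm{\dot P_j}_1\,dt.
\end{align*}
The Fej\'er means of $e^{i\theta}\mapsto|\theta|$, $|\theta|\le\pi$, are such polynomials, and for them $|f(-1)-f(1)|$ tends to $\pi$. This gives the required bound.

{\bf Step 4.} (Sharpness in situation (II).)
The matrices $I_{r-1}\oplus\diag(1,0)\oplus0$ and $I_{r-1}\oplus\diag(0,-1)\oplus0$ have different signatures. Every path between them in $\overline{X_r}$ therefore contains a matrix of rank less than $r$. Such a matrix is at distance at least $1$ from both ends, whose $r$-th singular values are $1$. So the inner distance is at least $2$, while the outer distance is $2^{1/p}$.
\end{proof}

\begin{Remark}
The proof of Lemma \ref{slice} uses only pairs of points arbitrarily close to a given matrix of rank $r-h$ in $\overline\cU$. These matrices are dense in $\overline\cU\setminus\cU$. Hence the constant $\kappa_p$ cannot be lowered by restricting to pairs near any one point of $\overline\cU\setminus\cU$.
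\end{Remark}

\subsection{The optimal constant for connected components of $X_r$}

\begin{Theorem}\label{components}
Let $X$ be as in Theorem \ref{closures}, let $1\le p\le\infty$ and $0<r\le r_{max}$, and let $\cU$ be a connected component of $X_r$. Then
\begin{align*}
L_p(\cU)=L_p(\overline\cU)=\begin{cases}1&\text{if $\overline\cU$ is convex,}\\\kappa_p&\text{otherwise.}\end{cases}
\end{align*}
The first case occurs exactly when $r=r_{max}$ and $\overline\cU$ is the whole of $X$, a half-line, or the cone of positive or of negative semidefinite matrices.
\end{Theorem}

\begin{proof}
The first equality is Proposition \ref{push}. The sets listed in the last sentence are convex, so they have $L_p=1$. We prove that $L_p(\overline\cU)=\kappa_p$ in all other cases. As $\kappa_2>1$, this also shows that the list is complete. By Theorem \ref{closures} and Section \ref{forms}, only the following cases with $r=n$ remain:
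\begin{enumerate}[(i)]
\item $\cU=\Gl_n^\pm(\R)$ with $n\ge2$;
\item $X$ is real skew-symmetric, $\cU=\{\pm\Pf>0\}$ and $n\ge4$;
\item $X$ is self-adjoint and $r_+,r_-\ge1$.
\end{enumerate}

{\bf Step 1.} (The upper bound.)
In cases (i) and (ii) we have $\partial\overline\cU\subset\overline{X_{n-h}}\subset\overline\cU$. Lemma \ref{general}(b) and Theorem \ref{closures} give $L_p(\overline\cU)\le\kappa_p$. In case (iii), Step 2 of the previous proof applies without change. It uses only the description of $\overline\cU$ by the numbers of positive and negative eigenvalues.

{\bf Step 2.} (Sharpness.)
Apply Lemma \ref{slice} at a point of rank $n-2h$, of signature $(r_+-1,r_--1)$ in case (iii). This reduces us to $n=2h$, with signature $(1,1)$ in case (iii). Then $X=E_1\oplus E_2$, where the summands are:
\begin{enumerate}[(i)]
\item the matrices $\bigl[\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\bigr]$ and the matrices $\bigl[\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\bigr]$;
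\item the left and the right multiplications by imaginary quaternions on $\R^4$;
\item the traceless and the scalar matrices.
\end{enumerate}
On each summand the operator norm is Euclidean, and in this step we denote it by $|\cdot|$. For $z\in E_1$ and $w\in E_2$ the singular values of $z+w$ are $\big||z|\pm|w|\big|$, each $h$ times. Up to a fixed sign, its determinant, or in case (ii) its Pfaffian, is $|z|^2-|w|^2$. After interchanging the summands in (i) and (ii) if necessary, we have
\begin{align*}
\overline\cU=\{z+w\mid|z|\ge|w|\},\qquad\norm{z+w}_p=(2h)^{1/p}\phi(|z|,|w|).
\end{align*}
Divide the norm by $(2h)^{1/p}$, which does not change $L_p$. Fix unit vectors $z_0\in E_1$ and $w_0\in E_2$. The points $\pm z_0+w_0$ lie in $\overline\cU$, at outer distance $2$. The map
\begin{align*}
z+w\longmapsto\big(\langle z,z_0\rangle+i\,|z-\langle z,z_0\rangle z_0|,\ |w|\big)\in\C\times\R
\end{align*}
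is $1$-Lipschitz for the norm on $\C\times\R$ used in Section \ref{prelim}. It sends our two points to $(\pm1,1)$, and it sends $\overline\cU$ into the complement of the open convex cone $\Gamma=\{(\zeta,s)\mid s>|\zeta|\}$. By Lemma \ref{general}(c) it is enough to consider paths from $(-1,1)$ to $(1,1)$ on $\partial\Gamma$. A path through the vertex has length at least $2\phi(1,1)\ge2\kappa_p$. Any other path has the form $(\rho e^{i\theta},\rho)$ with $\int|\dot\theta|\ge\pi$, and its length is at least $2\kappa_p$ by Lemma \ref{lower}.
\end{proof}

With Example \ref{values} we obtain the following two cases.

\begin{Corollary}
In the Euclidean norm, $L(\Gl_n^+(\R))=\sqrt2\sin\frac\pi{2\sqrt2}$ for every $n\ge2$.
\end{Corollary}

\begin{Corollary}
In the trace norm, the inner and outer distances are equal on $\overline{X_r}$ and on each connected component of $X_r$.
\end{Corollary}

\section{The case of unitarily invariant norms}\label{uinorms}

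A unitarily invariant norm on $m\times n$ matrices has the form $g(s_1(A),\dots,s_m(A))$, where $s_1\ge s_2\ge\cdots$ are the singular values and $g$ is a symmetric gauge function \cite[Chapter IV]{Bha}. We restrict such a norm to $X$, with $m=n$ if $X$ is structured. Among these norms the operator norm has the largest constant.

\begin{Theorem}
Let $X$ be as in Theorem \ref{closures} and let $r>0$. For every unitarily invariant norm and every component $\cU$ of $X_r$,
\begin{align*}
L(\cU)=L(\overline\cU)\le1+\cos1.
\end{align*}
Moreover $L(\overline{X_r})\le2$ if $X$ is self-adjoint, and $L(\overline{X_r})\le1+\cos1$ otherwise. For the operator norm these bounds are equalities whenever the closure of the set is not convex.
\end{Theorem}

\begin{proof}
Extend the norm to matrices of any size by applying $g$ to the $m$ largest singular values, completed by zeros if necessary. Take the path $\gamma=W\Delta M\Delta$ constructed for $p=\infty$ in Step 1 of the proof of Theorem \ref{closures}. By \eqref{speed}, $\norm{\dot M}_\infty\le\lambda/2$, where $\lambda$ is $\kappa_\infty=1+\cos1$ or $\nu_\infty=2$. Horn's inequality $\sum_{j\le l}s_j(PQ)\le\sum_{j\le l}s_j(P)s_j(Q)$ gives, for every $l$,
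\begin{align*}
\sum_{j\le l}s_j(\dot\gamma)\le\sum_{j\le l}s_j(\Delta\dot M)s_j(\Delta)\le\frac\lambda2\sum_{j\le l}s_j(D).
\end{align*}
By the Ky Fan dominance theorem these inequalities imply $\norm{\dot\gamma}\le\frac\lambda2\norm D$ (see \cite[Chapter IV]{Bha} for both results). Hence $\length(\gamma)\le\lambda\norm D$. Step 2 of the proof of Theorem \ref{closures}, Step 1 of the proof of Theorem \ref{components} and Proposition \ref{push} hold for every unitarily invariant norm, and they give the stated bounds. The last sentence is the case $p=\infty$ of Theorems \ref{closures} and \ref{components}.
\end{proof}

\end{document}
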